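\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\CA}{{\mathcal A}}
\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}
\nc{\CH}{{\mathcal H}}
\nc{\CO}{{\mathcal O}}
\nc{\CU}{{\mathcal U}}
\nc{\CY}{{\mathcal Y}}
\nc{\CZ}{{\mathcal Z}}
\nc{\bC}{{\mathbf C}}
\nc{\bK}{{\mathbf K}}
\nc{\bM}{{\mathbf M}}
\nc{\bT}{{\mathbf T}}
\nc{\unit}{{\mathbf 1}}
\nc{\Ga}{{\mathbb G}_a}
\nc{\fp}{{\mathfrak p}}
\nc{\fq}{{\mathfrak q}}
\nc{\fr}{{\mathfrak r}}
\nc{\Coh}{\on{Coh}}
\nc{\QCoh}{\on{QCoh}}
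\nc{\Perf}{\on{Perf}}
\nc{\Hom}{\on{Hom}}
\nc{\Ext}{\on{Ext}}
\nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}}
\nc{\Cone}{\on{Cone}}
\nc{\Kos}{\on{Kos}}
\nc{\supp}{\on{supp}}
\nc{\thick}{\on{thick}}

\begin{document}

\title[Singular support in arbitrary characteristic]
{Singular support and generation of coherent sheaves on stacks in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the thick submodules of the category of coherent sheaves on a global complete
intersection stack are determined by a support that combines singular support with the support
varieties of additive subgroups of the stabilizers. The characteristic is arbitrary, and the
stabilizers may have positive dimension. This applies to Hecke-stable subcategories for stacks of
$GL_n$-local systems with integral or modular coefficients. For stacks with arbitrary
singularities, we reduce the question of generation to additive groups.
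\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Which categories of coherent sheaves are there?}

The paper \cite{Ga} starts from a problem in Geometric Langlands. The category of quasi-coherent
sheaves on the stack $\CY$ of local systems has to be corrected, and a correction is specified by
choosing a subcategory of $\Coh(\CY)$ to serve as the compact objects. One would like to know
what the possible choices are.

\sssec{}

Singular support \cite{AG} supplies a list of such subcategories. For affine complete
intersections, the theorem of Stevenson \cite{St} says that this list is complete.

\medskip

The Langlands correspondence is now also studied with coefficients in ${\mathbb Z}_\ell$ and
${\mathbb F}_\ell$, see \cite{FS,Zh}. The stacks that occur are singular, and their stabilizers
have positive dimension and infinite cohomological dimension. The subcategories of interest are
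those stable under Hecke operators, i.e., under tensoring with representations of the group.

\medskip

In this situation singular support is too coarse. It does not even distinguish line bundles that
generate different subcategories, see Sect.~\ref{sss:example}. We shall refine it to an invariant
that distinguishes all Hecke-stable subcategories.

\ssec{What is done in this paper}

\sssec{}

By an \emph{ambient stack} we mean a regular Noetherian algebraic stack $\CU$ of finite
dimension, with affine diagonal, on which every coherent sheaf is a quotient of a vector bundle.
Examples are $BG$, for any affine group scheme $G$ of finite type over a field, and $U/GL_n$, for
$U$ smooth and affine over ${\mathbb Z}$.

\medskip

Let $\CY$ be a derived algebraic stack with affine diagonal, almost of finite type over $\CU$.
A \emph{submodule} of $\Coh(\CY)$ is a thick subcategory stable under tensoring with vector
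bundles on $\CU$. We write $\langle\CG\rangle$ for the submodule generated by an object $\CG$.

\medskip

A group scheme $E$ over an algebraically closed field $K$ of characteristic $p>0$ will be called
\emph{elementary} if it is isomorphic to a closed subgroup scheme of some $\Ga^n$. In
characteristic $0$ only the trivial group is called elementary. An \emph{elementary point} of
$\CU$ is a representable morphism $y:BE\to\CU$ with $E$ elementary. Thus, it is a geometric point
together with an elementary subgroup of its stabilizer.

\medskip

Our first result imposes no condition on the singularities of $\CY$.

\begin{thm} \label{t:general}
Let $\CF,\CG\in\Coh(\CY)$. Then $\CF\in\langle\CG\rangle$ if and only if, for every elementary
point $y:BE\to\CU$, the pullback of $\CF$ to $\CY\times_\CU BE$ belongs to the thick subcategory
generated by the pullback of $\CG$.
\end{thm}

\sssec{} \label{sss:probes}

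Now let $\CY$ be the derived zero locus of a section $s$ of a vector bundle $V$ on $\CU$.
A \emph{probe} is a pair $\tau=(y,\xi)$, where $y:BE\to\CU$ is an elementary point and $\xi$ is an
$E$-invariant linear form on $y^*V$. It is a \emph{probe of $\CY$} if $y^*s=0$.

\medskip

Let $\tau$ be a probe of $\CY$, and $\CF\in\Coh(\CY)$. Push $\CF$ forward to $\CU$ and pull it
back along $y$. The result $\CF_\tau$ is a complex of representations of $E$, on which $\xi$
defines an operator $\theta$ of degree $-1$ and square zero. The self-extensions of the trivial
object of this kind form the ring
$$H_\tau=H^*(E,K)[\chi],\qquad \deg(\chi)=2.$$
Up to nilpotents, this is a polynomial ring, possibly in infinitely many variables. We let
$$\supp_\tau(\CF)\subset\Spec^h(H_\tau)$$
be the support of the graded module $\Ext^*(K,\CF_\tau)$ in the set of homogeneous primes. For a
submodule $\bM$, we let $\supp_\tau(\bM)$ be the union of the supports of its objects.

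\medskip

The following is the main result of the paper.

\begin{thm} \label{t:main}
Let $\CY$ be the derived zero locus of a section of a vector bundle on an ambient stack $\CU$.
Let $\bM\subset\Coh(\CY)$ be a submodule, and $\CF\in\Coh(\CY)$.

\smallskip

\noindent{\em(a)} We have $\CF\in\bM$ if and only if $\supp_\tau(\CF)\subset\supp_\tau(\bM)$ for
every probe $\tau$ of $\CY$.

\smallskip

\noindent{\em(b)} If $\bM=\langle\CG\rangle$, it is enough to use the probes for which $E$ is
finite.
\end{thm}

Hence, submodules correspond bijectively to unions of supports. If $E$ is trivial, then
$\supp_\tau(\CF)$ records whether $\CF_\tau$ is zero and whether it is perfect over
$K[\theta]$. This is the pointwise test for singular support \cite{AB,AG}, and in characteristic
$0$ there is nothing else. If $V=0$, we obtain support varieties of representations. In general
the support is not a product of these two invariants.

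\sssec{}

In Sect.~\ref{s:applications} we apply Theorem~\ref{t:main} to local systems. We also give a
pointwise criterion for a coherent complex to be built from vector bundles on $\CU$, and show
that Serre duality acts on supports by $\xi\mapsto-\xi$. In odd characteristic this involution
can move a submodule.

\sssec{A disclaimer}

We do not give an independent description of the families of subsets that occur as supports, nor
of when points of two different probes are indistinguishable. We treat thick subcategories only,
i.e., compactly generated subcategories of the ind-completion. Finally, our submodules are linear
over $\CU$. They include the subcategories stable under $\Perf(\CY)$, but in positive
characteristic there may be others.

\ssec{Earlier work and the origin of the arguments}

\sssec{}

The model for Theorem~\ref{t:main} is the theorem of Hopkins, Neeman and Thomason on perfect
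complexes, see \cite{Th}. Singular schemes were treated by Stevenson \cite{St} and
Carlson--Iyengar \cite{CI}, and finite groups and group schemes in \cite{BCR,FP,BIKP1}. Perfect
complexes on stacks with finite stabilizers were treated by Hall \cite{Ha} in the tame case, and
by Lau \cite{La1,La2} in wild cases. Supports for representations of algebraic groups were
introduced by Friedlander \cite{Fr}. Theorem~\ref{t:general} is an analog of Chouinard's theorem
\cite{Ch}.

\sssec{}

Several ideas in the proofs are borrowed. The passage from nilpotence to generation follows
\cite{Th}, in the form given to it by Hirano \cite{Hi} for matrix factorizations. For the general
role of nilpotence theorems see \cite{Ba}. The reduction to stabilizers follows Lau's strategy.

\medskip

The induction over subgroups adapts the arguments of Serre \cite{Se} and Quillen--Venkov
\cite{QV}. These were carried over to finite group schemes by Suslin--Friedlander--Bendel
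\cite{SFB} and Bendel \cite{Be}, and to finite supergroup schemes in \cite{BIKP2}. Our use of
Koszul objects after a field extension is modeled on \cite{BIKP1}.

\ssec{Contents of the paper}

Part I proves a nilpotence theorem. It is stated in Sect.~\ref{s:Koszul}, reduced to unipotent
groups in Sect.~\ref{s:reductions}, and proved in Sect.~\ref{s:elementary}. In Part II we deduce
Theorems~\ref{t:general} and \ref{t:main} (Sect.~\ref{s:generation}) and give applications
(Sect.~\ref{s:applications}).

\ssec{Conventions, terminology and notation}

As in \cite{Ga}, $\Coh(-)$ consists of complexes with bounded coherent cohomology. Functors and
fiber products are derived. A thick subcategory is one closed under shifts, cones and direct
summands, and $\thick(T)$ is the smallest one containing $T$. ``Group" means affine group scheme
of finite type over an algebraically closed field, and ``subgroup" means closed subgroup scheme.
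For their cohomology we refer to \cite[Part I]{Ja}.

\medskip

We use two standard facts about Noetherian stacks with affine diagonal. A quasi-coherent sheaf is
the union of its coherent subsheaves. Maps out of a coherent complex commute with filtered
colimits of complexes that are uniformly bounded below.

\bigskip

\centerline{\bf Part I. Nilpotence.}

\section{Koszul modules} \label{s:Koszul}

\ssec{The set-up}

\sssec{}

Let $\CU$ be an ambient stack and $V$ a vector bundle on it. For a section $s$ of $V$, let
$\bC_s$ be the category $\Coh$ of its derived zero locus. This is the derived category of DG
modules with bounded coherent cohomology over the Koszul algebra of $s$.

\medskip

Every object of $\bC_s$ is represented by a bounded complex $\CF$ of vector bundles on $\CU$,
with operators $\theta(v)$ of degree $-1$, linear in $v\in V^\vee$, such that
$$\theta(v)^2=0,\qquad [d,\theta(v)]=\langle v,s\rangle.$$
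Indeed, resolve by modules induced from vector bundles, and apply $\tau^{\geq -N}$. For $N\gg0$
the lowest term is a vector bundle, since $\CU$ is regular of finite dimension. We always use
such representatives.

\sssec{}

Tensor product over $\CO_\CU$, with $\theta$ acting by the Leibniz rule, defines functors
$$\bC_s\times\bC_{s'}\to\bC_{s+s'},$$
which are associative, symmetric and exact in each variable. Every $\CF\in\bC_s$ has a dual
$\CF^\vee\in\bC_{-s}$. In particular,
$$\bT=\bT(\CU,V):=\bC_0$$
is a rigid symmetric monoidal category with unit $\unit=\CO_\CU$, and it acts on $\bC_s$.

\medskip

The operators $\theta$ vanish on an object of $\bT$ that is concentrated in one degree. Hence
$\bT$ is generated, as a thick subcategory, by vector bundles. So a submodule of $\bC_s$ is stable
under the action of all of $\bT$.

\sssec{}

For $T\in\bT$ set
$$\bK T:=T\otimes\Sym(V[-2]),$$
with the differential $d+\sum_i\theta(v_i^\vee)\otimes v_i$, where $v_i$ is a local basis of $V$.
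This is a bounded below complex of vector bundles. The Koszul resolution of $\CO_\CU$ over the
exterior algebra gives
$$H^i(T):=\Hom_\bT(\unit,T[i])\simeq H^i(\CU,\bK T).$$
The tensor product of morphisms out of $\unit$ corresponds to the multiplication
$\bK T\otimes\bK T'\to\bK(T\otimes T')$. We write it as $(f,g)\mapsto fg$.

\sssec{}

A morphism of pairs $(\CU',V')\to(\CU,V)$ consists of a representable morphism
$\phi:\CU'\to\CU$ and a map $\phi^*V\to V'$. It defines a symmetric monoidal functor of
restriction $\bT(\CU,V)\to\bT(\CU',V')$. A probe is the same as a morphism of pairs
$(BE,K)\to(\CU,V)$ with $E$ elementary.

\ssec{The nilpotence theorem}

\begin{defn}
A \emph{multiplicative system} $\Sigma$ on $(\CU,V)$ is a set of homogeneous classes
$f\in H^*(T_f)$, $T_f\in\bT$, that contains $1\in H^0(\unit)$ and is closed under products. It
\emph{dies} if one of its elements is zero, and \emph{survives} otherwise.
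\end{defn}

A multiplicative system can be restricted along a morphism of pairs.

\begin{thm} \label{t:nilp}
A multiplicative system that survives on $(\CU,V)$ survives on some probe.
\end{thm}

The rest of Part I is devoted to the proof.

\sssec{}

For a bounded complex $M$ of quasi-coherent sheaves on $\CU$, set
$$H^*(T;M):=H^*(\CU,\bK T\otimes M).$$
We say that $\Sigma$ \emph{kills} $M$ if, for every $T\in\bT$ and $h\in H^*(T;M)$, there exists
$f\in\Sigma$ with $fh=0$.

\medskip

The complexes killed by $\Sigma$ form a thick subcategory, by the long exact sequence and the fact
that $\Sigma$ is closed under products. A filtered colimit of sheaves killed by $\Sigma$ is killed
by $\Sigma$.

\medskip

Let $\phi:\CZ\to\CU$ be representable, quasi-compact and quasi-separated. We say that $\Sigma$
dies on $\CZ$ if some $f\in\Sigma$ maps to zero in $H^*(\CZ,\phi^*\bK T_f)$. Here $\CZ$ need not
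be regular.

\begin{lem} \label{l:kills}
The system $\Sigma$ dies on $\CZ$ if and only if it kills $\phi_*\CO_\CZ$. In this case it kills
$\phi_*M$ for every quasi-coherent sheaf $M$ on $\CZ$.
\end{lem}

\begin{proof}
By the projection formula, $H^*(T;\phi_*M)\simeq H^*(\CZ,\phi^*\bK T\otimes M)$, and $f$ acts on
these groups through $\phi^*f$. So, if $\phi^*f=0$, they are all annihilated by $f$. For the
converse, take $h=1\in H^0(\unit;\phi_*\CO_\CZ)$.
\end{proof}

\section{First reductions} \label{s:reductions}

In this section $\Sigma$ is a multiplicative system that survives on $(\CU,V)$.

\ssec{Reduction to unipotent groups}

\begin{lem} \label{l:stabilizer}
The system $\Sigma$ survives on $BG_u$, where $G_u$ is the stabilizer of some geometric point $u$
of $\CU$.
\end{lem}

\begin{proof}
Suppose that $\Sigma$ dies on a reduced closed substack. Then it kills every quasi-coherent sheaf
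set-theoretically supported there, by Lemma~\ref{l:kills}, d\'evissage and passage to the colimit.
In particular, $\Sigma$ survives on $\CU_{red}$. Let $\CZ$ be a minimal reduced closed substack on
which it survives.

\medskip

Let $j:\CZ^\circ\to\CZ$ be a non-empty open substack. The cone of $\CO_\CZ\to j_*\CO_{\CZ^\circ}$
is bounded and supported on the complement of $\CZ^\circ$, so it is killed by $\Sigma$. Hence
$\Sigma$ survives on every such $\CZ^\circ$.

\medskip

We can choose $\CZ^\circ$ to be a gerbe over an integral affine scheme $\Spec(R)$, see
\cite[Tag 06RC]{SP}. Let $K$ be an algebraic closure of the fraction field of $R$. Then
$\CZ^\circ_K\simeq BG_u$ for a $K$-point $u$. By flat base change, a class that vanishes on
$\CZ^\circ_K$ is annihilated by a non-zero element of $R$. It then vanishes on a smaller non-empty
open substack, so it does not belong to $\Sigma$.
\end{proof}

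\begin{lem} \label{l:unipotent}
The system $\Sigma$ survives on $BG$ for some representable $BG\to\CU$ with $G$ unipotent.
\end{lem}

\begin{proof}
By Lemma~\ref{l:stabilizer}, we can assume that $\CU=BG$ with $G\subset GL_n$. Let $\on{Fl}$ be
the flag variety of $GL_n$. Since $\Gamma(\on{Fl},\CO)=K$, Lemma~\ref{l:kills} shows that $\Sigma$
survives on the ambient stack $\on{Fl}/G$. Applying Lemma~\ref{l:stabilizer} to this stack, we can
assume that $G$ is upper triangular.

\medskip

Then $G$ has a unipotent normal subgroup $G'$ with diagonalizable quotient. The trivial
representation is a direct summand of $\CO(G/G')$, so $\Sigma$ survives on $BG'$.
\end{proof}

\ssec{Lowering the rank}

\sssec{} \label{sss:smaller}

From now until the end of Part I, $\CU=BG$, where $G$ is a unipotent group over $K$. A
\emph{smaller pair} is one of the form $(BG',V')$, where $K'\supset K$ is algebraically closed,
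$G'\subset G_{K'}$ is a subgroup, $V'$ is a quotient of the $G'$-representation $V_{K'}$, and
$(G',V')\neq(G_{K'},V_{K'})$.

\medskip

There is no infinite sequence of successively smaller pairs, as one sees by extending scalars to
the union of the fields. A representation of $G$ of dimension $1$ is trivial, and a system that
survives on $(BG,0)$ survives on $(BG,K)$. Hence Theorem~\ref{t:nilp} follows from the next two
propositions.

\begin{prop} \label{p:rank}
If $\dim(V)\geq2$, then $\Sigma$ survives on a smaller pair.
\end{prop}

\begin{prop} \label{p:group}
If $G$ is not elementary, then $\Sigma$ survives on a smaller pair.
\end{prop}

\sssec{} \label{sss:K[t]}

Both proofs use the following observation. Let $a:G\to\Ga$ be a homomorphism, and let $G$ act on
$K[t]=\CO(\Ga)$ by translations through $a$. \emph{If $f\in H^*(T)$ vanishes on $\ker(a)$, then
its image in $H^*(T;K[t]_{\leq n})$ is zero for $n\gg0$.}

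\medskip

Indeed, $f$ maps to zero in $H^*(T;\CO(C))$, where $C=a(G)$. Since $\Ga/C$ is affine, $K[t]$ is an
injective $C$-module. So there exists an equivariant linear map $\CO(C)\to K[t]$ that sends $1$ to
$1$. It remains to write $K[t]$ as the union of the $K[t]_{\leq n}$.

\begin{proof}[Proof of Proposition~\ref{p:rank}]
A non-zero invariant vector $v\in V$ defines a class in $H^2(\unit)$. Restriction to
$(BG,V/Kv)$ replaces $\bK T$ by the cokernel of the injective map $v:\bK T[-2]\to\bK T$. So a
class vanishes there if and only if it is divisible by $v$.

\medskip

We can assume that $\Sigma$ dies on all the pairs $(BG,V/Kv)$. Then any product $P$ of non-zero
invariant vectors divides some element of $\Sigma$. Since $\Sigma$ survives,
\begin{equation} \label{e:no torsion}
Pf\neq0\quad\text{for all } f\in\Sigma.
\end{equation}
Choose linearly independent $v,w\in V$ such that $v$ is invariant and $g(w)=w+a(g)v$, for a
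homomorphism $a:G\to\Ga$.

\medskip

Suppose that $a\neq0$, and that $f\in\Sigma$ vanishes on $\ker(a)$. The map
$$K[t]_{\leq n}\to\Sym^n(V),\qquad t^i\mapsto w^iv^{n-i},$$
is equivariant and sends $1$ to $v^n$. By Sect.~\ref{sss:K[t]}, we obtain $v^nf=0$ for $n\gg0$,
contradicting \eqref{e:no torsion}. So $\Sigma$ survives on $(B\ker(a),V)$.

\medskip

Suppose that $a=0$. A binary form is a product of linear forms, so by \eqref{e:no torsion} each
$f\in\Sigma$ is a non-torsion element of the graded $K[v,w]$-module $N=H^*(T_f)$. Let $K'$ be an
algebraic closure of $K(c)$, with $c$ transcendental. Embed $K[v,w]$ into the field $K'(v)$ by
$w\mapsto cv$. The map
$$N\underset{K}\otimes K'\to N\underset{K[v,w]}\otimes K'(v)$$
annihilates the multiples of $w-cv$, but not $f$. So $\Sigma$ survives on
$(BG_{K'},V_{K'}/K'(w-cv))$.
\end{proof}

\section{Reduction to elementary groups} \label{s:elementary}

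In this section we prove Proposition~\ref{p:group}.

\medskip

In characteristic $0$, choose a surjection $a:G\to\Ga$. If $\Sigma$ dies on $\ker(a)$, then it
kills $K[t]$. It then kills the kernel $K$ of the surjection $d/dt:K[t]\to K[t]$, which is a
contradiction. From now on, $K$ has characteristic $p>0$.

\ssec{Recollections on cohomology}

\sssec{} \label{sss:Steenrod}

Set $D(G)=\Hom(G,\Ga)=H^1(G,K)$. This is the space of primitive elements of $\CO(G)$. It carries
the operator $F(a)=a^p$, the power being taken in $\CO(G)$.

\medskip

The ring $H^*(G,K)$ is the cohomology of a cosimplicial commutative algebra. It therefore carries
natural Frobenius-semilinear Steenrod operations $P^i,\beta P^i$ (resp., $Sq^i$ for $p=2$), which
satisfy the Cartan formula. The operation $P^0$ (resp., $Sq^0$) is induced by Frobenius. See
\cite{Ma}, and also \cite[Sect. 1]{SFB} and \cite[Sect. 4]{BIKP2}.

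\medskip

For $a\in D(G)$ define $x(a)\in H^2(G,K)$ to be $\beta P^0(a)$ if $p$ is odd, and the cup square
of $a$ if $p=2$. It is additive in $a$, and $x(ca)=c^px(a)$ for $c\in K$. For $p$ odd, the only
operations that can be non-zero on $a$ and $x(a)$ are
$$P^0a=Fa,\quad \beta P^0a=x(a),\quad P^0x(a)=x(Fa),\quad P^1x(a)=x(a)^p.$$
For $p=2$ we have $Sq^0a=Fa$ and $Sq^1a=x(a)$.

\medskip

Give the coordinate $t$ on $\Ga$ weight $1$. Then $x(t)$ is a basis of the weight $p$ part of
$H^2(\Ga,K)$, see \cite[I.4]{Ja}. Up to sign, it is represented by the cocycle
$((t_1+t_2)^p-t_1^p-t_2^p)/p$.

\sssec{} \label{sss:PBW}

Let $E$ be elementary. The Hopf algebra $\CO(E)$ is generated by its primitive elements, so it is
the restricted enveloping algebra of $D(E)$, see \cite[IV, \S3, no.~6]{DG}. Hence, for any basis
$\{d_i\}$ of $D(E)$, the monomials in the $d_i$ with all exponents $<p$ form a basis of $\CO(E)$.

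\medskip

Thus, as a coalgebra, $\CO(E)$ is a tensor product of copies of the dual of $K[z]/z^p$, one for
each $i$. By the K\"unneth formula, $H^*(E,K)$ is the polynomial algebra on the $d_i$ if $p=2$.
If $p$ is odd, it is the exterior algebra on the $d_i$, tensored with the polynomial algebra on
the $x(d_i)$.

\ssec{Finding a homomorphism to $\Ga$}

The following lemma replaces Serre's theorem on products of Bocksteins.

\begin{lem} \label{l:Serre}
Let $G$ be unipotent and not elementary. Let $\rho:H^{ev}(G,K)\to\Omega$ be a homomorphism of
$K$-algebras to an algebraically closed field, and extend it $\Omega$-linearly. Then there exists
a non-zero $a\in D(G_\Omega)$ such that
$$\rho(x(F^na))=0\quad\text{for all } n\geq0.$$
\end{lem}

\begin{proof}
Write $D=D(G)$. The maps
$$\lambda_n:D\to\Omega,\qquad \lambda_n(a)=\rho(x(F^na))^{1/p^{n+1}},$$
are $K$-linear. We need to show that their $\Omega$-linear extensions have a common non-zero
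null vector in $D(G_\Omega)=D\otimes_K\Omega$.

\medskip

\noindent{\it Step 1.} Let $N\subset G$ be the intersection of the kernels of all $a\in D$. Then
$E=G/N$ is elementary, $D(E)=D$, and $N$ is non-trivial. Since $N$ and $E$ are unipotent,
$H^1(N,K)^E\neq0$. By the five-term exact sequence, $H^2(E,K)\to H^2(G,K)$ is not injective.

\medskip

By Sect.~\ref{sss:PBW}, we obtain a relation
\begin{equation} \label{e:relation}
x(c)+\sum_k a_kb_k=0\quad\text{in } H^2(G,K),\qquad c,a_k,b_k\in D,
\end{equation}
in which either $\omega:=\sum_k a_k\wedge b_k\in\Lambda^2(D)$ is non-zero, or the sum is empty and
$c\neq0$. Applying $P^0$ (resp., $Sq^0$) repeatedly, we see that \eqref{e:relation} remains true
when $c,a_k,b_k$ are replaced by their images under $F^j$. So, in the second case, $a=c$ has the
required property. Assume that $\omega\neq0$.

\medskip

\noindent{\it Step 2.} We claim that for every $i\geq1$,
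\begin{equation} \label{e:Kudo}
\sum_k\left(x(a_k)^{p^i}x(F^ib_k)-x(b_k)^{p^i}x(F^ia_k)\right)=0.
\end{equation}
Set
$$\eta_i=\sum_k\left(x(a_k)^{p^{i-1}}F^ib_k-x(b_k)^{p^{i-1}}F^ia_k\right).$$
Let $p$ be odd. By the Cartan formula, $\beta P^0$ sends the left-hand side of \eqref{e:relation}
to $\eta_1$, and $P^{p^{i-1}}\eta_i=\eta_{i+1}$. So all $\eta_i$ vanish. The left-hand side of
\eqref{e:Kudo} is $\beta P^{p^{i-1}}\eta_i$.

\medskip

Let $p=2$. Then $Sq^1$ sends the left-hand side of \eqref{e:relation} to $\eta_1$, and
$Sq^{2^i}\eta_i=\eta_{i+1}$. The left-hand side of \eqref{e:Kudo} is $\eta_i^2$. This proves the
claim.

\medskip

\noindent{\it Step 3.} The same argument proves \eqref{e:Kudo} with $a_k,b_k$ replaced by
$F^ja_k,F^jb_k$. Applying $\rho$ and extracting the $p^{i+j+1}$-th root, we obtain
$$\omega(\lambda_j,\lambda_{i+j})=0,\qquad j\geq0,\ i\geq1.$$
Let $D_0\subset D$ be the span of the $a_k$ and $b_k$. We have shown that the restrictions of the
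$\lambda_n$ span an isotropic subspace for the non-zero alternating form $\omega$ on
$(D_0\otimes\Omega)^*$. This subspace is proper, so it annihilates a non-zero vector of
$D_0\otimes\Omega$.
\end{proof}

\ssec{Koszul objects}

For homogeneous $z_1,\dots,z_r\in H^{ev}(G,K)$, let $\Kos(z_1,\dots,z_r)\in\Coh(BG)$ be the tensor
product of the cones of the morphisms $z_i:K\to K[\deg(z_i)]$.

\begin{lem} \label{l:QV}
Let $a\in D(G)$, and suppose that $\Sigma$ dies on $\ker(a)$. Then, for some $r$, it kills
$$\Kos\left(x(a),x(Fa),\dots,x(F^{r-1}a)\right).$$
\end{lem}

\begin{proof}
Let $W_r=K[t]_{<p^r}$. This is a representation of $\Ga$, and it is free over the group algebra of
the $r$-th Frobenius kernel ${\mathbb G}_{a(r)}$. Let
$$\epsilon:J=(W_r/K)[-1]\to K$$
be the fiber of the inclusion of the constants.

\medskip

\noindent{\it Step 1.} We claim that $\epsilon^{\otimes n}\otimes\on{id}_{W_r}=0$ in
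$\Coh(B\Ga)$ for $n\geq p^r$. This morphism is a class of weight $0$ in $H^n(\Ga,N)$, where
$$N=((W_r/K)^*)^{\otimes n}\otimes\on{End}(W_r).$$
The weights of $N$ are $\geq-(n+1)(p^r-1)$. Since $N$ is injective over ${\mathbb G}_{a(r)}$,
$$H^n(\Ga,N)\simeq H^n(\Ga/{\mathbb G}_{a(r)},N^{{\mathbb G}_{a(r)}}).$$
The coordinate on the quotient group is $t^{p^r}$. So the normalized cochains that compute the
right-hand side have weights
$$\geq np^r-(n+1)(p^r-1)=n+1-p^r>0.$$
This proves the claim.

\medskip

\noindent{\it Step 2.} Pull these objects back to $BG$ along $a$. By Sect.~\ref{sss:K[t]}, for
some $r$ there exists $f\in\Sigma$ that maps to zero in $H^*(T_f;W_r)$. So $f$ comes from
$H^*(T_f;J)$. For any $h\in H^*(T;W_r)$, the class $f^nh$ then lies in the image of
$\epsilon^{\otimes n}\otimes\on{id}_{W_r}$. By Step 1, $\Sigma$ kills $W_r$.

\medskip

\noindent{\it Step 3.} The extension
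$$0\to K\to W_1\overset{d/dt}\longrightarrow W_1\to K\to0$$
has weight $p$. Its class is non-zero, since on ${\mathbb G}_{a(1)}$ it is the periodicity class.
So it is a non-zero multiple of $x(t)$, and $\Kos(x(t))\in\thick(W_1)$.

\medskip

Pulling back along $t\mapsto t^{p^i}$, we obtain $\Kos(x(F^it))\in\thick(W_1^{(i)})$, where
$W_1^{(i)}$ consists of the polynomials of degree $<p$ in $t^{p^i}$. Multiplication identifies
$\bigotimes_{i<r}W_1^{(i)}$ with $W_r$. Hence the Koszul object in the statement belongs to
$\thick(W_r)$, and is killed by $\Sigma$.
\end{proof}

\ssec{Proof of Proposition~\ref{p:group}}

\sssec{Step 1}

Shifting the objects $T_f$, we can regard all $f\in\Sigma$ as having degree $0$. For a finite
subset $A\subset\Sigma\times{\mathbb N}$, set $T_A=\bigotimes_{(f,n)\in A}T_f$. Define
$$\CH(M)=\underset{A}{\on{colim}}\ H^*(T_A;M),\qquad M\in\Coh(BG),$$
where the transition maps are multiplications by elements of $\Sigma$. This is a cohomological
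functor to graded modules over $S=H^{ev}(G,K)$. It vanishes on every $M$ killed by $\Sigma$, and
its formation commutes with field extensions.

\medskip

Let $I\subset S$ be the homogeneous ideal of elements that annihilate some $f\in\Sigma$. It is a
proper ideal, since $\Sigma$ survives. It is the annihilator of $1\in\CH(K)$, and it annihilates
all of $\CH(K)$. Let $\fp$ be a minimal prime over $I$; it is homogeneous. All localizations below
are homogeneous. We have $\CH(K)_\fp\neq0$, and each homogeneous element of $\fp$ acts
nilpotently on this module.

\sssec{Step 2}

Let $\Omega$ be an algebraic closure of the fraction field of $S/\fp$, and $\rho:S\to\Omega$ the
natural map. Let $a\in D(G_\Omega)$ be given by Lemma~\ref{l:Serre}. We shall show that $\Sigma$
survives on the proper subgroup $\ker(a)\subset G_\Omega$.

\medskip

Fix $r$, and set $z_i=x(F^ia)$ for $0\leq i<r$. By Lemma~\ref{l:QV}, it suffices to show that
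$\CH(\Kos(z))\neq0$. The $z_i$ belong to $S_0\otimes_KK'$, for a finitely generated graded
subalgebra $S_0\subset S$ and a finitely generated field extension $K'\subset\Omega$ of $K$. So we
can compute $\CH(\Kos(z))$ over $K'$.

\sssec{Step 3}

Let $\fq=\fp\cap S_0$, let $\kappa$ be the graded residue field of $\fq$, and set
$R=\kappa\otimes_KK'$. The ring $R$ is regular and Noetherian, being a localization of a smooth
$K$-algebra. The $z_i$ generate a proper ideal of $R$, since they are annihilated by $\rho$. Let
$\fr$ be a minimal prime over this ideal.

\medskip

Since $K'$ is infinite, we can choose $K'$-linear combinations $b_1,\dots,b_m$ of the $z_i$ that
form a regular sequence in $R_\fr$, where $m$ is the height of $\fr$. The $z_i$ are then
nilpotent in $R_\fr/(b)$.

\medskip

Let $\CH'$ be the functor $\CH$ over $K'$, localized at $\fp$ and at the preimage of $\fr$ in
$S_0\otimes_KK'$. The non-zero module $\CH(K)_\fp$ is annihilated by a power of $\fq$. So it has a
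finite filtration whose quotients are free over $\kappa$. Hence $N:=\CH'(K')$ is non-zero, and has
a finite filtration whose quotients are free over $R_\fr$.

\medskip

It follows that $b$ is a regular sequence on $N$. Therefore, up to a shift,
$$\CH'(\Kos(b))\simeq N/(b)N\neq0,$$
and the $z_i$ act nilpotently on this module.

\sssec{Step 4}

Suppose that $\CH'(M)\neq0$, and that all the $z_i$ act on it nilpotently. The long exact sequence
shows that $M\otimes\Kos(z_j)$ has the same two properties, for any $j$. Hence
$$\CH'(\Kos(b)\otimes\Kos(z))\neq0.$$
Since $\Kos(b)\otimes\Kos(z)\in\thick(\Kos(z))$, we obtain $\CH(\Kos(z))\neq0$.

\medskip

This proves Proposition~\ref{p:group}, and with it Theorem~\ref{t:nilp}. \qed

\bigskip

\centerline{\bf Part II. Generation.}

\section{Proofs of the main theorems} \label{s:generation}

\ssec{Proof of Theorem~\ref{t:general}}

\sssec{}

An elementary point $y$ has bounded Tor dimension, since $\CU$ is regular. So pullback to
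$\CY\times_\CU BE$ preserves coherence. A finite-dimensional representation of $E$ is a successive
extension of trivial ones. This gives the ``only if" direction.

\medskip

For the converse, consider the Verdier quotient $\overline\bC=\Coh(\CY)/\langle\CG\rangle$, on
which $\Perf(\CU)=\bT(\CU,0)$ acts. Let $\Sigma$ consist of the morphisms $f:\unit\to T$ for which
$f\otimes\on{id}_\CF$ is a split monomorphism in $\overline\bC$. This is a multiplicative system.
If it dies, then $\CF=0$ in $\overline\bC$, i.e., $\CF\in\langle\CG\rangle$.

\medskip

By Theorem~\ref{t:nilp}, it remains to show that $\Sigma$ dies on every elementary point $y$.

\sssec{}

Set $\CA=y_*\CO_{BE}$. This is a bounded complex, since $y$ is representable. Write it as a
filtered colimit of uniformly bounded coherent complexes $\CA_i$, with compatible maps
$u_i:\unit\to\CA_i$ lifting the unit. The $\CA_i$ have uniformly bounded Tor amplitude. By the
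hypothesis, base change and the projection formula,
\begin{equation} \label{e:induced}
\CA\otimes\CF\in\thick(\CA\otimes\CG)\quad\text{in }\QCoh(\CY).
\end{equation}

Call an object of $\QCoh(\CY)$ \emph{negligible} if every morphism to it from a coherent complex
factors through an object of $\langle\CG\rangle$. The object
$\CA\otimes\CG=\on{colim}\,\CA_i\otimes\CG$ is negligible.

\medskip

Negligible objects form a thick subcategory. Indeed, let $M'\to M\to M''$ be a fiber sequence with
negligible outer terms, and let $C\to M$ be a morphism from a coherent complex. Factor $C\to M''$
through $\CG''\in\langle\CG\rangle$, and let $C'$ be the fiber of $C\to\CG''$. Factor the induced
map $C'\to M'$ through $\CG'\in\langle\CG\rangle$. Then $C\to M$ factors through the push-out
$\CG'\sqcup_{C'}C$, which is an extension of $\CG''$ by $\CG'$.

\sssec{}

By \eqref{e:induced}, the map $\CF\to\CA\otimes\CF$ factors through an object of
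$\langle\CG\rangle$. Since this object and $\CF$ are coherent, $u_i\otimes\on{id}_\CF$ has such a
factorization for some $i$. So $u_i\otimes\on{id}_\CF=0$ in $\overline\bC$. By duality,
$u_i^\vee\otimes\on{id}_\CF=0$ in $\overline\bC$ as well. Therefore the canonical map
$$f:\unit\to\Cone(u_i^\vee:\CA_i^\vee\to\unit)$$
belongs to $\Sigma$. On the other hand, the counit $y^*\CA\to\CO_{BE}$ shows that $y^*u_i$ is a
split monomorphism. Hence $y^*f=0$. \qed

\ssec{Supports over an elementary group}

Let $E$ be elementary over $K$. For $T\in\bT(BE,K)$, let $\supp(T)$ be the support of $H^*(T)$ in
$\Spec^h(H^*(E,K)[\chi])$.

\begin{prop} \label{p:elementary}
Let $T,T'\in\bT(BE,K)$.

\smallskip

\noindent{\em(a)} The set $\supp(T)$ is closed, and has finitely many irreducible components.

\smallskip

\noindent{\em(b)} The following conditions are equivalent:

\begin{itemize}
\item[(i)] $T\in\thick(T')$;
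\item[(ii)] $\supp(T)\subset\supp(T')$;
\item[(iii)] $\supp(T|_{E'})\subset\supp(T'|_{E'})$ for every finite subgroup $E'\subset E$.
\end{itemize}
\end{prop}

We use the following result, \cite[Theorem 4.4]{CI}. Let $\Lambda$ be an exterior algebra over
$K$ on finitely many generators of degree $-1$, and let $M,N$ be DG $\Lambda$-modules with
finite-dimensional cohomology. Then $M\in\thick(N)$ if and only if the support of
$\Ext^*_\Lambda(K,M)$ over the polynomial ring $\Ext^*_\Lambda(K,K)$ is contained in that of
$\Ext^*_\Lambda(K,N)$.

\begin{proof}
It is clear that (i) implies (ii) and (iii).

\medskip

\noindent{\it Step 1.} Suppose that $E$ is finite. Then $T\in\thick(K)$, so $H^*(T)$ is finitely
generated over the Noetherian ring $H^*(E,K)[\chi]$. This gives (a). For (b) we repeat the
argument of \cite[Sect. 5]{CI} with one extra exterior generator.

\medskip

By Sect.~\ref{sss:PBW}, $T$ and $T'$ are DG modules over
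$$B=K[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p)\otimes K[\theta],$$
where $r=0$ in characteristic $0$. Let $B'$ be the Koszul algebra of $z_1,\dots,z_r$ over $B$. It
is quasi-isomorphic to an exterior algebra $\Lambda$ on $r+1$ generators. Since the $z_i$ are
nilpotent, $T$ and $B'\otimes_BT$ generate the same thick subcategory of $B$-modules, and
similarly for $T'$.

\medskip

Self-duality of the Koszul complex identifies $\Ext^*_{B'}(K,B'\otimes_BT)$ with a shift of
$\Ext^*_B(K,T)$. The ring $\Ext^*_{B'}(K,K)$ is a polynomial subring of $\Ext^*_B(K,K)$ with the
same homogeneous spectrum. Hence (ii) implies $B'\otimes_BT\in\thick(B'\otimes_BT')$, by the
result quoted above. Restricting to $B$, we obtain (i).

\medskip

\noindent{\it Step 2.} Let $E$ be arbitrary, in characteristic $p$. Call a monomial
\emph{restricted} if all its exponents are $<p$. The complexes $T$ and $T'$ are finite-dimensional.
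So their matrix coefficients lie in the span of the restricted monomials in finitely many linearly
independent elements $d_1,\dots,d_m\in D(E)$.

\medskip

A Frobenius kernel of $E$ and finitely many $K$-points generate a finite subgroup. These subgroups
form a directed family, and a function that vanishes on all of them is zero. So the $d_i$ remain
linearly independent on some finite subgroup $E'$. The map $D(E)\to D(E')$ is surjective by
Sect.~\ref{sss:PBW}, since its image is $F$-stable and generates $\CO(E')$. Choose
$d_{m+1},\dots,d_r\in D(E)$ so that $d_1,\dots,d_r$ restrict to a basis of $D(E')$.

\medskip

The restricted monomials in $d_1,\dots,d_r$ span a subcoalgebra $C\subset\CO(E)$, which maps
isomorphically onto $\CO(E')$. The resulting map of coalgebras $\CO(E')\to\CO(E)$ defines an exact
functor
$$\iota:\bT(BE',K)\to\bT(BE,K),\qquad \iota(T|_{E'})=T,\quad \iota(T'|_{E'})=T'.$$

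Completing $d_1,\dots,d_r$ to a basis of $D(E)$, we obtain a decomposition of coalgebras
$\CO(E)\simeq C\otimes C'$. By the K\"unneth formula,
$$H^*(T)\simeq H^*(T|_{E'})\otimes\Ext^*_{C'}(K,K),$$
and similarly for $T'$ and $\unit$. The last factor is a polynomial ring modulo nilpotents. So
$\supp(T)$ is the preimage of $\supp(T|_{E'})$ under the map of spectra given by adjoining
polynomial variables, and likewise for $T'$. This proves (a).

\medskip

This map of spectra is surjective. So each of (ii) and (iii) implies
$\supp(T|_{E'})\subset\supp(T'|_{E'})$. Now (i) follows from Step 1 by applying $\iota$.
\end{proof}

\ssec{Proof of Theorem~\ref{t:main}}

\sssec{}

For a probe $\tau$ of $\CY$, the functor
$$\Coh(\CY)=\bC_s\to\bT(BE,K),\qquad \CF\mapsto\CF_\tau,$$
is exact and compatible with tensor products. Vector bundles on $\CU$ become successive extensions
of the unit. This gives the ``only if" direction of (a). It also shows that
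$\supp_\tau(\langle\CG\rangle)=\supp_\tau(\CG)$. Hence (b) follows from (a) and
Proposition~\ref{p:elementary}(b).

\medskip

Assume that $\supp_\tau(\CF)\subset\supp_\tau(\bM)$ for all probes $\tau$ of $\CY$.

\sssec{}

For $\CG\in\bC_s$, the object $\CG^\vee\otimes\CG$ is an algebra in $\bT$. Consider the fiber
sequence
$$J_\CG\overset{\epsilon_\CG}\longrightarrow\unit\overset{u_\CG}\longrightarrow\CG^\vee\otimes\CG,$$
where $u_\CG$ is the unit. We have $\epsilon_\CG\otimes\on{id}_\CG=0$, because
$u_\CG\otimes\on{id}_\CG$ is a split monomorphism. Moreover, for any morphism
$\epsilon:J\to\unit$ in $\bT$, duality gives
\begin{equation} \label{e:duality}
\epsilon\otimes\on{id}_\CF=0\quad\Longleftrightarrow\quad\epsilon^\vee u_\CF=0.
\end{equation}
Let $\Sigma$ be the multiplicative system generated by $u_\CF$ and all the $\epsilon_\CG^\vee$
with $\CG\in\bM$.

\sssec{}

We claim that $\Sigma$ dies on every probe $\tau=(y,\xi)$.

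\medskip

If $y^*s\neq0$, then $y^*\CF$ is acyclic, since $[d,\theta(v)]=\langle v,s\rangle$. So $u_\CF$
restricts to zero.

\medskip

Suppose that $y^*s=0$. By Proposition~\ref{p:elementary}(a), the set $\supp_\tau(\CF)$ is the
closure of finitely many points. Each of them lies in the support of an object of $\bM$, and
supports are closed. Taking a direct sum, we find $\CG\in\bM$ with
$\supp_\tau(\CF)\subset\supp_\tau(\CG)$. By Proposition~\ref{p:elementary}(b), we have
$\CF_\tau\in\thick(\CG_\tau)$.

\medskip

The objects $T$ such that $(\epsilon_\CG)_\tau^{\otimes n}\otimes\on{id}_T=0$ for some $n$ form a
thick subcategory. It contains $\CG_\tau$, and hence $\CF_\tau$. By \eqref{e:duality}, applied on
the probe, the element $(\epsilon_\CG^\vee)^nu_\CF\in\Sigma$ restricts to zero. This proves the
claim.

\sssec{}

By Theorem~\ref{t:nilp}, the system $\Sigma$ dies. So there exist $\CG_1,\dots,\CG_n\in\bM$ and
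$m\geq1$ such that
$$\epsilon^\vee u_\CF^m=0,\qquad \epsilon=\epsilon_{\CG_1}\otimes\dots\otimes\epsilon_{\CG_n}.$$
Using the multiplication of $\CF^\vee\otimes\CF$, we can take $m=1$. By \eqref{e:duality},
$\epsilon\otimes\on{id}_\CF=0$. Hence $\CF$ is a direct summand of $\Cone(\epsilon)\otimes\CF$.

\medskip

By the octahedral axiom, $\Cone(\epsilon)$ is a successive extension of objects of the form
$T\otimes\CG_i^\vee\otimes\CG_i$ with $T\in\bT$. Finally,
$$(T\otimes\CG_i^\vee\otimes\CG_i)\otimes\CF\simeq(T\otimes\CG_i^\vee\otimes\CF)\otimes\CG_i.$$
The first factor on the right belongs to $\bT$, so this object belongs to $\bM$. Therefore
$\CF\in\bM$. \qed

\section{Applications} \label{s:applications}

In this section $\CY$ is as in Theorem~\ref{t:main}.

\ssec{Local systems}

\sssec{}

Let $k$ be a field or a Dedekind domain, and let $\CU=GL_n^m/GL_n$ over $k$, the action being by
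conjugation. Let $V$ be the vector bundle attached to the adjoint representation.

\medskip

For $m=2g$ and $s=\prod_i[A_i,B_i]-1$, the stack $\CY$ classifies rank $n$ local systems on a
closed oriented surface of genus $g$. For $m=2$ and $s=\Phi N\Phi^{-1}-N^q$, it is the stack of
tame Langlands parameters for $GL_n$.

\begin{cor}
A thick subcategory of $\Coh(\CY)$ that is stable under tensoring with representations of $GL_n$
consists exactly of the objects whose support, on every probe, is contained in its own.
\end{cor}

\begin{proof}
Here representations are finitely generated and projective over $k$. By Theorem~\ref{t:main}, it
suffices to show that they generate $\Perf(\CU)$ as a thick subcategory.

\medskip

A vector bundle on $\CU$ extends to an equivariant coherent sheaf on the affine space
$\on{Mat}_n^m$. By the Rees construction, this sheaf is the specialization at $h=1$ of a finitely
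generated graded equivariant module over the polynomial ring $P=\CO(\on{Mat}_n^m)[h]$. Resolve the
latter by modules $P\otimes W$, where $W$ is a graded representation. A sufficiently high syzygy
is projective over $P$. Filtering it by the degree of generators, we obtain finitely many
quotients, again of the form $P\otimes W$.
\end{proof}

\ssec{Complexes built from vector bundles}

Whether $\langle\CO_\CY\rangle$ is all of $\Perf(\CY)$ is a delicate question in positive
characteristic. For Langlands parameters it is studied in \cite[Sect. VIII.5]{FS}.
Theorem~\ref{t:main} makes membership in $\langle\CO_\CY\rangle$ a pointwise condition.

\begin{cor}
An object $\CF\in\Coh(\CY)$ belongs to $\langle\CO_\CY\rangle$ if and only if $\chi$ acts
nilpotently on $\Ext^*(K,\CF_\tau)$ for every probe $\tau=(y,\xi)$ of $\CY$ with $E$ finite and
$\xi\neq0$.
\end{cor}

\begin{proof}
The object $(\CO_\CY)_\tau$ is the exterior algebra of $y^*V^\vee$, with zero differential and
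$\theta=\xi\wedge-$. If $\xi=0$, it contains $\unit$ as a direct summand, so its support is
everything.

\medskip

If $\xi\neq0$, it is a successive extension of shifts of $K[\theta]$ with the trivial action of
$E$. So $\chi$ acts nilpotently on its cohomology. This cohomology is $H^*(E,\ker(\theta))$, and
the line $K\xi$ contributes a free direct summand over $H^*(E,K)$. Hence the support is exactly
the locus $\chi=0$. Now apply Theorem~\ref{t:main}(b).
\end{proof}

\ssec{Serre duality}

The stack $\CY$ is Gorenstein. So, up to a shift and a twist by a line bundle, Serre duality is
the functor ${\mathbb D}(\CF)=\underline\Hom(\CF,\CO_\CY)$.

\begin{cor} \label{c:Serre}
We have $\supp_{(y,\xi)}({\mathbb D}\CF)=\supp_{(y,-\xi)}(\CF)$. A submodule is stable under Serre
duality if and only if its support is invariant under $\xi\mapsto-\xi$.
\end{cor}

\begin{proof}
By self-duality of the Koszul algebra, ${\mathbb D}\CF$ agrees, up to a shift and a twist by
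$\det(V^\vee)$, with the image of $\CF^\vee$ under the equivalence $\bC_{-s}\simeq\bC_s$ that
changes the sign of $\theta$. Hence $({\mathbb D}\CF)_{(y,\xi)}$ is a shift of the dual of
$\CF_{(y,-\xi)}$.

\medskip

Any $T\in\bT(BE,K)$ is a direct summand of $T\otimes T^\vee\otimes T\in\thick(T^\vee)$, and vice
versa. So $T$ and $T^\vee$ have the same support. This proves the first assertion, and the second
follows from Theorem~\ref{t:main}(a).
\end{proof}

\sssec{An example} \label{sss:example}

Let $\CU=B({\mathbb Z}/p)$ over an algebraically closed field $K$ of characteristic $p$, and let
$V=K$ and $s=0$. Thus, $\CY=\Spec(K[\theta])\times B({\mathbb Z}/p)$. Let $x$ be a generator of
$H^2({\mathbb Z}/p,K)$. For $c\in K$ set
$$L_c=\Cone(\chi-cx:\unit\to\unit[2]).$$

After forgetting the group action, $L_c$ is a shift of $K[\theta]$. So all the $L_c$ are shifted
line bundles on $\CY$, and have the same singular support. The object $L_0$ is a shift of
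$\CO_\CY$.

\medskip

On the tautological probe, however, the support of $L_c$ is the line $\chi=cx$. Hence the
submodules $\langle L_c\rangle$ are pairwise distinct, and $\langle\CO_\CY\rangle\neq\Perf(\CY)$.
By Corollary~\ref{c:Serre}, the support of ${\mathbb D}L_c$ is the line $\chi=-cx$. So, for $p$
odd and $c\neq0$, the submodule $\langle L_c\rangle$ is not stable under Serre duality.

\begin{thebibliography}{BIKP2}

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, {\it Singular support of coherent sheaves, and the
geometric Langlands conjecture}, Selecta Math. {\bf 21} (2015); arXiv:1201.6343.

\bibitem[AB]{AB} L.~Avramov and R.-O.~Buchweitz, {\it Support varieties and cohomology over
complete intersections}, Invent. Math. {\bf 142} (2000).

\bibitem[Ba]{Ba} P.~Balmer, {\it Nilpotence theorems via homological residue fields},
arXiv:1710.04799.

\bibitem[Be]{Be} C.~Bendel, {\it Cohomology and projectivity of modules for finite group schemes},
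Math. Proc. Cambridge Philos. Soc. {\bf 131} (2001).

\bibitem[BCR]{BCR} D.~Benson, J.~Carlson and J.~Rickard, {\it Thick subcategories of the stable
module category}, Fund. Math. {\bf 153} (1997).

\bibitem[BIKP1]{BIKP1} D.~Benson, S.~Iyengar, H.~Krause and J.~Pevtsova, {\it Stratification for
module categories of finite group schemes}, J. Amer. Math. Soc. {\bf 31} (2018).

\bibitem[BIKP2]{BIKP2} D.~Benson, S.~Iyengar, H.~Krause and J.~Pevtsova, {\it Detecting nilpotence
and projectivity over finite unipotent supergroup schemes}, arXiv:1901.08273.

\bibitem[CI]{CI} J.~Carlson and S.~Iyengar, {\it Thick subcategories of the bounded derived
category of a finite group}, Trans. Amer. Math. Soc. {\bf 367} (2015); arXiv:1201.6536.

\bibitem[Ch]{Ch} L.~Chouinard, {\it Projectivity and relative projectivity over group rings},
J. Pure Appl. Algebra {\bf 7} (1976).

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, {\it Groupes alg\'ebriques}, Masson, 1970.

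\bibitem[FS]{FS} L.~Fargues and P.~Scholze, {\it Geometrization of the local Langlands
correspondence}, arXiv:2102.13459.

\bibitem[Fr]{Fr} E.~Friedlander, {\it Support varieties for rational representations},
Compos. Math. {\bf 151} (2015).

\bibitem[FP]{FP} E.~Friedlander and J.~Pevtsova, {\it $\Pi$-supports for modules for finite group
schemes}, Duke Math. J. {\bf 139} (2007).

\bibitem[Ga]{Ga} D.~Gaitsgory, {\it Ind-coherent sheaves}, Mosc. Math. J. {\bf 13} (2013).

\bibitem[Ha]{Ha} J.~Hall, {\it The Balmer spectrum of a tame stack}, arXiv:1411.6295.

\bibitem[Hi]{Hi} Y.~Hirano, {\it Relative singular locus and Balmer spectrum of matrix
factorizations}, arXiv:1701.02573.

\bibitem[Ja]{Ja} J.~C.~Jantzen, {\it Representations of algebraic groups}, 2nd edition,
Amer. Math. Soc., 2003.

\bibitem[La1]{La1} E.~Lau, {\it The Balmer spectrum of certain Deligne--Mumford stacks},
arXiv:2101.01446.

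\bibitem[La2]{La2} E.~Lau, {\it Perfect complexes on finite flat affine groupoids},
arXiv:2602.19269.

\bibitem[Ma]{Ma} J.~P.~May, {\it A general algebraic approach to Steenrod operations},
in Lecture Notes in Math. {\bf 168}, Springer, 1970.

\bibitem[QV]{QV} D.~Quillen and B.~Venkov, {\it Cohomology of finite groups and elementary abelian
subgroups}, Topology {\bf 11} (1972).

\bibitem[Se]{Se} J.-P.~Serre, {\it Sur la dimension cohomologique des groupes profinis},
Topology {\bf 3} (1965).

\bibitem[SP]{SP} {\it The Stacks Project}.

\bibitem[St]{St} G.~Stevenson, {\it Subcategories of singularity categories via tensor actions},
Compos. Math. {\bf 150} (2014); arXiv:1105.4698.

\bibitem[SFB]{SFB} A.~Suslin, E.~Friedlander and C.~Bendel, {\it Support varieties for
infinitesimal group schemes}, J. Amer. Math. Soc. {\bf 10} (1997).

\bibitem[Th]{Th} R.~Thomason, {\it The classification of triangulated subcategories},
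Compos. Math. {\bf 105} (1997).

\bibitem[Zh]{Zh} X.~Zhu, {\it Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
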